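\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\weakstar}{\stackrel{*}{\rightharpoonup}}
\newcommand{\Hh}{H^{\frac12}}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}

\title[$\Gamma$-convergence at semi-coherent interfaces]{A short proof of $\Gamma$-convergence for dislocations at semi-coherent interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fanzon, Ponsiglione and Scala which identifies the $\Gamma$-limit of a Peierls-Nabarro type energy on a long semi-coherent interface as a positive constant plus the squared $\Hh$ seminorm. Recovery sequences are obtained from minimizers by slightly stretching or shrinking the gaps between dislocation cores. This preserves the constraints exactly, and its effect on the energy is controlled by one change of variables.
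\end{abstract}

\maketitle

{\small \tableofcontents}

\section*{Introduction}

This paper gives a short proof of the main result of Fanzon, Ponsiglione and Scala \cite{FPS} on edge dislocations at the interface between two crystals with slightly different lattice spacings. Their model is a rigid version of those of Peierls, Nabarro and van der Merwe \cite{N,P,VDM}. The displacement $u$ along an interface of length $l$ has slope $-\Lambda<0$ on disjoint intervals of length $\delta$, the \emph{dislocation cores}, and slope $\lambda>0$ in the gaps between them. Its energy is
\begin{equation}\label{energy}
E^l(u):=\int_0^l\int_0^l\frac{|u(x)-u(y)|^2}{|x-y|^2}\,dx\,dy\,.
\end{equation}
According to \cite[Theorem 3.1]{FPS}, the energy per unit length, as a function of $w(x)=u(lx)/\sqrt l$, $\Gamma$-converges as $l\to+\infty$ to
\[
c_\infty+\int_0^1\int_0^1\frac{|w(x)-w(y)|^2}{|x-y|^2}\,dx\,dy
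\]
in the weak topology of $\Hh(0,1)$. Here $c_\infty>0$ is the limit of the minimal energy per unit length.

Much of the later work concerns optimal configurations. De Luca, Ponsiglione and Spadaro \cite{DPS} proved that minimizers are evenly spaced in the periodic setting. Related periodicity results appear in \cite{CSa,PS}, and the energy scaling of a two-dimensional model with free defect geometry is found in \cite{CSp}. For the $\Gamma$-convergence theorem itself, the only earlier proof we know is the original one.

The difficulty lies in the upper bound, where a macroscopic profile $w$ has to be superposed on a minimizer without changing the two slopes or the core length. In \cite{FPS} the minimizer is cut at about $\sqrt l$ points and new pieces are inserted there. Most of the proof is then spent on the errors caused by these insertions. We insert nothing: we translate the existing cores, multiplying the length of each gap by a factor $1+O(l^{-1/2})$. The result is automatically admissible. Since the deformation is almost an isometry, the energy estimate follows from a pointwise comparison of kernels (Lemma \ref{stretch}).

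The rest of the argument follows ideas of \cite{FPS}, in shortened form. We cut the interface into blocks to obtain $c_\infty$ and the lower bound, we cut it in half to show that minimizers converge weakly to zero, and we use this weak convergence to remove a cross term. All these steps are proved here. Beyond basic real and functional analysis, we use only the classical density of test functions in $\Hh(0,1)$.

Section \ref{sec:heur} motivates the construction and is not needed for the proof. Section \ref{sec:model} treats the minimum problem. The $\Gamma$-convergence result is Theorem \ref{main}.

\section{Heuristics and related constructions}\label{sec:heur}

\subsection{Stretching the gaps}
After rescaling to $(0,1)$, the slope in the gaps is $\lambda\sqrt l$. Lengthening a gap by $s$ therefore raises the graph to its right by $\lambda\sqrt l\,s$. A minimizer has almost no average slope, so its gaps occupy about a fraction $\theta=\Lambda/(\lambda+\Lambda)$ of each macroscopic interval. To create the average slope $w'(x)$, we should thus dilate the gaps near $x$ by the factor
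\[
1+\frac{w'(x)}{\theta\lambda\sqrt l}\,.
\]
For large $l$ this factor is positive whatever the sign of $w'$, so the cores never come to overlap.

\subsection{Comparison with the original construction}
The insertions of \cite[Section 3.2]{FPS} amount to composing the minimizer with the inverse of a map with jumps, and adding a staircase with slopes of order $\sqrt l$. One has to select insertion points away from the cores, prove a uniform rate of convergence for the staircase, and deduce its strong convergence by separating short and long range interactions. One must also show that the energy of minimizers does not concentrate on small sets \cite[Lemma 3.2]{FPS}, and estimate the interactions of the inserted pieces with each other and with the rest of the interface. None of these steps is needed below, because our map is bi-Lipschitz with constants close to one and the function we add has bounded slope.

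\subsection{Comparison with particle systems}
Perturbing the density of a Coulomb or logarithmic gas by a map close to the identity is the principle of the transport method; see \cite{BLS,LS} and the references there. Describing hard rods on a line by their gaps, which removes the non-overlapping constraint, is also classical; see \cite{GNP,T}. Our construction can be seen as a combination of these two ideas, although it uses no result from those papers.

\section{The model and its minimizers}\label{sec:model}

\subsection{Admissible displacements and rescaled energies}
Fix $\lambda,\Lambda,\delta>0$. For $l>0$, a Lipschitz function $u$ on $(0,l)$ belongs to $\U_l$ if there is a finite, possibly empty, family of disjoint open intervals of length $\delta$, called \emph{cores}, such that a.e.\ in $(0,l)$
\[
u'=-\Lambda\ \text{ on the cores},\qquad u'=\lambda\ \text{ elsewhere}.
\]
Cores may touch each other and may extend beyond $(0,l)$. Those which miss $(0,l)$ can be discarded, so this is the class considered in \cite{FPS}. The assumption $\lambda\le\Lambda$ made there will not be needed. The rescaled class is
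\[
\W_l:=\{w_u:\ u\in\U_l\},\qquad w_u(x):=\frac{u(lx)}{\sqrt l},\quad x\in(0,1).
\]
Its elements have slope $-\Lambda\sqrt l$ on cores of length $\delta/l$, and slope $\lambda\sqrt l$ on the rest of $(0,1)$, which we call the \emph{elastic set}.

We write
\[
\langle v,w\rangle:=\int_0^1\int_0^1\frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^2}\,dx\,dy,\qquad [w]^2:=\langle w,w\rangle .
\]
Thus $\Hh=\Hh(0,1)$ is the Hilbert space with squared norm $\|w\|_2^2+[w]^2$, and $[w_u]^2=E^l(u)/l$ by \eqref{energy}. The rescaled energy is
\begin{equation}\label{Fl}
F^l(w):=\begin{cases}[w]^2&\text{if }w\in\W_l,\\ +\infty&\text{otherwise.}\end{cases}
\end{equation}

We use three standard facts.
\begin{itemize}
\item[(H1)] A sequence which is bounded in $\Hh$ and converges in $L^2$ converges weakly in $\Hh$ to the same limit.
\item[(H2)] A uniformly convergent sequence of equi-Lipschitz functions converges strongly in $\Hh$.
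\item[(H3)] Lipschitz functions with $w(0)=0$ and $w(1)=1$ are dense in $\Hh$.
\end{itemize}
The first follows from weak compactness, and the second from dominated convergence of the difference quotients. The third holds because $C_c^\infty(0,1)$ is dense in $\Hh$ \cite[Chapter 1, Theorem 11.1]{LM}, and hence so is its translate $x+C_c^\infty(0,1)$.\footnote{One can also deduce (H3) from the density of all Lipschitz functions. The functions $(1-kx)^+$ have squared seminorm at most $2$, so they converge weakly to zero as $k\to+\infty$. Adding multiples of them and of their reflections corrects the values at the endpoints. The set in (H3) is therefore weakly dense and, being convex, dense.}

\subsection{Asymptotics of the minimum problem}
Set
\[
c_l:=\min_{\W_l}F^l=\frac1l\min_{\U_l}E^l .
\]
The minimum exists. Indeed, at most $l/\delta+2$ cores meet $(0,l)$; for a given number of cores, their centers can be taken in a compact set, on which the energy is continuous by (H2).

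For an integer $n\ge1$, divide $(0,1)$ into $n$ equal intervals $I_1,\dots,I_n$ and let
\[
Q_n(w):=\sum_{i\ne j}\int_{I_i}\int_{I_j}\frac{|w(x)-w(y)|^2}{|x-y|^2}\,dx\,dy\,.
\]

\begin{lemma}\label{cut}
For all $l,h>0$, $n\ge1$ and $w\in\Hh$,
\begin{gather}
c_l\ge\frac hl\Big\lfloor\frac lh\Big\rfloor c_h,\label{cut1}\\
F^l(w)\ge c_{l/n}+Q_n(w).\label{cut2}
\end{gather}
\end{lemma}

\begin{proof}
The restriction of $u\in\U_l$ to a subinterval of length $h$ is a translate of an element of $\U_h$, so its energy is at least $hc_h$. After rescaling, this says that for $w\in\W_l$ and every interval $I\subset(0,1)$,
\[
\int_I\int_I\frac{|w(x)-w(y)|^2}{|x-y|^2}\,dx\,dy\ge|I|\,c_{l|I|}.
\]
Summing over $\lfloor l/h\rfloor$ disjoint intervals of length $h/l$ gives \eqref{cut1}. Summing over $I_1,\dots,I_n$ gives \eqref{cut2}, which is trivial for $w\notin\W_l$.
\end{proof}

\begin{proposition}\label{limit}
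The limit $c_\infty:=\lim_{l\to+\infty}c_l$ exists, and $0<c_\infty<+\infty$.
\end{proposition}

\begin{proof}
As in Fekete's lemma, \eqref{cut1} gives $\liminf_l c_l\ge c_h$ for every $h$, so $c_l\to\sup_hc_h$. The supremum is positive because $c_1$ is attained and no admissible function is constant. To bound it, take periodically placed cores with gaps of length $\Lambda\delta/\lambda$. The corresponding displacement has oscillation at most $\Lambda\delta$ and Lipschitz constant at most $\lambda+\Lambda$. Hence, for all $l$,
\[
c_l\le\int_\R\min\Big\{(\lambda+\Lambda)^2,\frac{\Lambda^2\delta^2}{t^2}\Big\}\,dt<+\infty.\qedhere
\]
\end{proof}

\begin{proposition}\label{minimizers}
Let $v_l$ be a minimizer of $F^l$ with zero mean, and let $A_l$ be its elastic set. As $l\to+\infty$, we have $v_l\to0$ in $L^2$, $v_l\weak0$ in $\Hh$, and
\begin{equation}\label{theta}
\chi_{A_l}\weakstar\theta:=\frac{\Lambda}{\lambda+\Lambda}\qquad\text{in }L^\infty(0,1).
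\end{equation}
\end{proposition}

\begin{proof}
We use \eqref{cut2} with $n=2$, then $|x-y|\le1$, and then the zero mean:
\[
c_l-c_{l/2}\ge2\int_0^{\frac12}\int_{\frac12}^1|v_l(x)-v_l(y)|^2\,dx\,dy
=\|v_l\|_2^2+4\Big(\int_0^{\frac12}v_l\,dx\Big)^2 .
\]
By Proposition \ref{limit}, $v_l\to0$ in $L^2$. Since $[v_l]^2=c_l$ is bounded, (H1) gives the weak convergence. Finally, the functions
\[
\chi_{A_l}-\theta=\frac{v_l'}{(\lambda+\Lambda)\sqrt l}
\]
are bounded by $1$ and tend to zero in distributions, which proves \eqref{theta}.
\end{proof}

\begin{remark}
By \eqref{theta}, an interval $I\subset(0,1)$ contains $\frac{\lambda}{\delta(\lambda+\Lambda)}|I|\,l+o(l)$ cores of $v_l$. This is the uniform distribution of dislocations of \cite[Theorem 2.6]{FPS}, with the density computed in the proof given there.
\end{remark}

\section{$\Gamma$-convergence}

Define $F^\infty(w):=c_\infty+[w]^2$ for $w\in\Hh$, and $F^\infty(w):=+\infty$ otherwise.

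\begin{theorem}[Fanzon, Ponsiglione and Scala]\label{main}
The functional $F^\infty$ is the $\Gamma$-limit, as $l\to+\infty$, of the functionals $F^l$ in \eqref{Fl} for the weak topology of $\Hh(0,1)$. That is, for every $w\in\Hh$:
\begin{itemize}
\item[(i)] if $w_l\weak w$ in $\Hh$ along a sequence $l\to+\infty$, then $\liminf_lF^l(w_l)\ge F^\infty(w)$;
\item[(ii)] there are $g_l\in\W_l$ such that $g_l\weak w$ in $\Hh$ and $\limsup_lF^l(g_l)\le F^\infty(w)$.
\end{itemize}
\end{theorem}

\subsection{Proof of the lower bound}
The functional $Q_n$ is convex and continuous on $\Hh$, hence weakly lower semicontinuous. For fixed $n$, \eqref{cut2} and Proposition \ref{limit} therefore give
\[
\liminf_{l\to+\infty}F^l(w_l)\ge c_\infty+Q_n(w).
\]
The squares $I_i\times I_i$ omitted from $Q_n$ have total area $1/n$, so $Q_n(w)\to[w]^2$ as $n\to+\infty$. This proves (i).\qed

\subsection{Proof of the upper bound}
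The next lemma says that a function which is constant on each core can be added to an admissible displacement, at the price of a small change of variables.

\begin{lemma}\label{stretch}
Let $v\in\W_l$ have elastic set $A$. Let $\psi$ be a Lipschitz function on $[0,1]$ such that
\[
\psi'=0\ \text{ a.e.\ outside }A,\qquad\psi(0)=0\le\psi(1),\qquad\e:=\frac{\|\psi'\|_\infty}{\lambda\sqrt l}<1 .
\]
Then there is $g\in\W_l$ with
\begin{equation}\label{est}
[g]\le\frac{1+\e}{1-\e}\,[v+\psi],\qquad\|g-\psi\|_2\le\sqrt2\,\|v\|_2+\e\|\psi'\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Extend $\psi$ continuously to $\R$ by constants, and set
\[
\Phi(x):=x+\frac{\psi(x)}{\lambda\sqrt l}\,.
\]
Since $|\Phi'-1|\le\e$, this is an increasing bi-Lipschitz bijection of $\R$. As $\Phi(0)=0$ and $\Phi(1)\ge1$, the interval $J:=\Phi^{-1}((0,1))$ lies in $(0,1)$. We can thus define the Lipschitz function
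\[
g:=(v+\psi)\circ\Phi^{-1}\qquad\text{on }(0,1).
\]

The function $\psi$ is constant on each core of $v$, including any core that extends beyond $(0,1)$. Hence $\Phi$ translates each core, and the images are disjoint open intervals of length $\delta/l$. Moreover $v'=\lambda\sqrt l$ a.e.\ where $\psi'\ne0$, so
\[
(v+\psi)'=v'\Big(1+\frac{\psi'}{\lambda\sqrt l}\Big)=v'\,\Phi'\qquad\text{a.e.\ in }(0,1).
\]
By the chain rule, $g'=v'\circ\Phi^{-1}$ a.e.\ in $(0,1)$. Thus $g$ has slope $-\Lambda\sqrt l$ on the translated cores and $\lambda\sqrt l$ elsewhere, that is, $g\in\W_l$.

Changing variables, we find
\[
[g]^2=\int_J\int_J|(v+\psi)(x)-(v+\psi)(y)|^2\,\frac{\Phi'(x)\Phi'(y)}{|\Phi(x)-\Phi(y)|^2}\,dx\,dy\,.
\]
The first estimate follows from $\Phi'\le1+\e$ and $|\Phi(x)-\Phi(y)|\ge(1-\e)|x-y|$. For the second, write
\[
g-\psi=v\circ\Phi^{-1}+(\psi\circ\Phi^{-1}-\psi).
\]
The first term has $L^2$ norm at most $\sqrt2\,\|v\|_2$, because $\Phi'\le2$. The second is bounded by $\e\|\psi'\|_\infty$, because $|\Phi(x)-x|\le\e$ on $J$.
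\end{proof}

We now prove (ii).

\smallskip
\textit{Step 1. Lipschitz profiles.}
Let $w$ be Lipschitz with $w(0)=0$ and $w(1)=1$. With $v_l$, $A_l$ and $\theta$ as in Proposition \ref{minimizers}, set
\[
\psi_l(x):=\frac1\theta\int_0^x\chi_{A_l}(t)\,w'(t)\,dt\,.
\]
These functions are equi-Lipschitz, and by \eqref{theta} they converge pointwise to $w$. Hence they converge uniformly and, by (H2), strongly in $\Hh$. Since $v_l\weak0$, we get
\begin{equation}\label{sum}
[v_l+\psi_l]^2=c_l+2\langle v_l,\psi_l\rangle+[\psi_l]^2\ \longrightarrow\ c_\infty+[w]^2 .
\end{equation}
Moreover $\psi_l(1)\to1$ and $\|\psi_l'\|_\infty\le\|w'\|_\infty/\theta$. So for large $l$, Lemma \ref{stretch} applies to $v_l$ and $\psi_l$ with $\e=O(l^{-1/2})$. By \eqref{est}, \eqref{sum} and $\|v_l\|_2\to0$, the resulting $g_l\in\W_l$ satisfy
\begin{equation}\label{recovery}
g_l\to w\ \text{ in }L^2,\qquad\limsup_{l\to+\infty}F^l(g_l)\le F^\infty(w).
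\end{equation}

\smallskip
\textit{Step 2. General profiles.}
We conclude with the usual density argument. For $w\in\Hh$, a family satisfying \eqref{recovery} exists if and only if
\[
d_l(w):=\inf_{g\in\W_l}\Big\{\|g-w\|_2+\big(F^l(g)-F^\infty(w)\big)^+\Big\}
\]
tends to zero. For every $\tilde w$ as in Step 1 we have $d_l(\tilde w)\to0$, and hence
\[
\limsup_{l\to+\infty}d_l(w)\le\|w-\tilde w\|_2+|F^\infty(w)-F^\infty(\tilde w)| .
\]
By (H3) the right-hand side can be made arbitrarily small. Thus \eqref{recovery} can be achieved for every $w\in\Hh$, and (H1) then gives $g_l\weak w$ in $\Hh$. This proves (ii) and completes the proof of Theorem \ref{main}.\qed

\begin{remark}
As in \cite{FPS}, we have used the sequential definition of $\Gamma$-convergence. The definition by neighborhoods \cite[Chapter 4]{DM} gives the same limit. The upper bound follows from (ii). For the lower bound, apply \eqref{cut2} on the weakly open neighborhood $\{Q_n>Q_n(w)-\frac1n\}$ of $w$, and let first $l$ and then $n$ tend to $+\infty$.

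The theorem also holds in the strong topology of $L^2(0,1)$, which accounts for the value $+\infty$ outside $\Hh$. Indeed, (H1) reduces the lower bound to (i), and the upper bound is \eqref{recovery}.
\end{remark}

\end{document}
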